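\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\THH}{\mathit{THH}}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Infinite cycles from the Gysin sequence]
{Infinite cycles from the Gysin sequence:\\
a short proof of a theorem of Bruner and Rognes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative $S$-algebra with a circle action.  Bruner and
Rognes proved that every class on the vertical axis of the $E^{2r}$-term
of its homological homotopy fixed point spectral sequence gives rise to
$2r$ infinite cycles.  We give a short proof, valid at all primes.  The
Gysin sequence collects all the later differentials into one obstruction,
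the Wu formula computes this obstruction, and the instability of the
Dyer--Lashof operations makes it vanish.  One class at odd primes is
treated separately, by means of the fundamental class of a lens space.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the vanishing
theorem for differentials in \cite{BR05}.  We first recall the setting
and what the theorem is used for.

Let $\T$ be the circle group, let $p$ be a prime, and write $H_*$ for
homology with coefficients in $\F_p$.  Throughout, $R$ is a commutative
$S$-algebra \cite{EKMM97} on which $\T$ acts by commutative $S$-algebra
maps.  Filtering $E\T$ by the unit spheres $S(\C^n)$ gives the
\emph{homological homotopy fixed point spectral sequence}
\begin{equation}\label{e:ss}
E^2_{**} = \F_p[y] \otimes H_*(R) \Longrightarrow
\lim_n H_*(F(S(\C^n)_+, R)^{\T}) \,,
\end{equation}
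where $y$ has bidegree $(-2,0)$ and the convergence is conditional.  When
$R = \THH(B)$, this is a first step from the homology of $B$ toward its
topological cyclic homology and algebraic $K$-theory.  The following
result, \cite[Theorems~1.2 and~5.1]{BR05}, is the reason why the spectral
sequence collapses at $E^4$ for $B = MU$, $ku$, $ko$ and $\mathit{tmf}$
at $p=2$, among other cases.

\begin{thm}[Bruner--Rognes]\label{t:main}
Let $r \ge 1$, let $x \in E^{2r}_{0,t} \subset H_t(R)$, and let $\delta x
\in H_{t+2r-1}(R)$ be any class with $d^{2r}(x) = y^r \cdot \delta x$.
Then the following $2r$ classes are infinite cycles.
\begin{enumerate}
\item[(a)]
If $p=2$: the classes $Q^i(x)$ for $t \le i \le t+2r-2$, and
$$
Q^{t+2r-1}(x) + x\,\delta x \,.
$$
\item[(b)]
If $p$ is odd and $t = 2m$: the classes $Q^i(x)$ for $m \le i \le m+r-1$,
the classes $\beta Q^i(x)$ for $m+1 \le i \le m+r-1$, and
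$$
x^{p-1}\,\delta x \,.
$$
\item[(c)]
If $p$ is odd and $t = 2m-1$: the classes $Q^i(x)$ for $m \le i \le
m+r-2$, the classes $\beta Q^i(x)$ for $m \le i \le m+r-1$, and
$$
Q^{m+r-1}(x) - x\,(\delta x)^{p-1} \,.
$$
\end{enumerate}
\end{thm}

The proof in \cite{BR05} begins by showing that \eqref{e:ss} is
multiplicative, that its differentials commute with the Dyer--Lashof
operations, and that its $y$-torsion stays near the vertical axis.  It
then computes, in three cases, the spectral sequence of a universal
example, the $p$-th extended power of $S(\C^r)_+ \wedge S^t$.  Longer
differentials are excluded by vanishing regions, an induction on $r$ and
a Bockstein argument.  Cho, Gerhardt, Keenan, Moreno and Quigley
\cite{CGKMQ26} recently used the same strategy for a $C_2$-equivariant
analog at $p=2$.  We know of no other proof.

Our argument treats all the later differentials at once.  For any $n$,
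the obstruction to continuing from $S(\C^r)$ to $S(\C^n)$ is measured by
a Gysin homomorphism~$\pi_!$.  If $z$ is an extension of $x$, and $a =
\pi_!(z)$ is its obstruction, then the total Dyer--Lashof operation $Q$
satisfies
$$
\pi_! \bigl( (1+y^{p-1})^{-r} \, Q(z) \bigr) = Q(a)
= a^p + (\text{terms of higher degree}) \,.
$$
So there is no obstruction in degrees below that of $a^p$, and the first
obstruction is canceled by $a^{p-1} z$.  This yields every class in the
theorem except $x^{p-1} \delta x$ in~(b).  Modulo the classes already
found, that one comes from the top homology class of a lens space, which
cannot support a differential.  No spectral sequence is computed, and no
product structure on \eqref{e:ss} is needed.

The formula for $\pi_!$ is the Wu formula of Thom \cite{Th52} and
Atiyah--Hirzebruch \cite{AH61}, with coefficients in $R$.  For $n=1$ it
amounts to the commutation of $d^{2r}$ with $Q^i$ found in
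\cite[\S4]{BR05}; the new step is to use it for all $n$.  The lens space
argument is modeled on the Evens norm \cite{Ev63} and on the relation
$Fd[x] = [x]^{p-1} d[x]$ in topological Hochschild homology \cite{He96}.

Section~2 unwinds the definition of the differentials, Section~3 sets up
the Gysin sequence, and Section~4 proves the theorem.  No result of
\cite{BR05} is assumed.

\section{Differentials}

In this section we recall the definition of the spectral sequence.  Let
$H = H\F_p$, with trivial action.  For a finite free $\T$-CW complex $Z$
put
$$
h_*(Z) = H_*(F(Z_+, R)^{\T}) \cong \pi_* F(Z_+, H \wedge R)^{\T} \,,
$$
where the isomorphism holds because $Z$ is finite.  This is a
multiplicative cohomology theory in $Z$, indexed homologically, and
$h_*(S(\C)) = H_*(R)$.

The long exact sequences of the pairs $(S(\C^{r+1}), S(\C^r))$ form an
exact couple, and \eqref{e:ss} is by definition its spectral sequence.
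The same definition applies to any spectrum $X$ with $\T$-action, and is
natural for equivariant maps $H \wedge X \to H \wedge R$.  The next lemma
spells the definition out, as in \cite[\S3]{BR05}.

\begin{lemma}\label{l:diff}
A class $x \in H_t(R)$ lies in $E^{2r}_{0,t}$ if and only if it extends
to a class $x' \in h_t(S(\C^r))$.  If $d^{2r}(x) = y^r \cdot \delta x$,
then $x'$ can be chosen so that its underlying non-equivariant class has
the value $\pm \delta x$ on the fundamental class of $S(\C^r)$.
\end{lemma}

\begin{proof}
By the construction of the spectral sequence of an exact couple,
$E^{2r}_{0,t}$ is the image of $h_t(S(\C^r))$, and the representatives of
$d^{2r}(x)$ are exactly the images of the various extensions $x'$ under
the connecting homomorphism of $(S(\C^{r+1}), S(\C^r))$.  This pair has
one relative cell $\T \times D^{2r}$, attached by the action map $\T
\times S(\C^r) \to S(\C^r)$.  So its connecting homomorphism forgets
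equivariance and then applies that of $(D^{2r}, S^{2r-1})$.  Up to sign,
the latter is evaluation on the fundamental class.
\end{proof}

In particular, a class is an infinite cycle if it extends over $S(\C^n)$
for every~$n$.

\section{The Gysin sequence}

We use the following standard facts \cite[III.1.1, III.1.2]{BMMS86}.  The
homology of a commutative $S$-algebra has natural additive operations
$Q^i$, $i \in \Z$, of degree $2i(p-1)$ for $p$ odd and of degree $i$ for
$p=2$.  The total operation $Q = \sum_i Q^i$ takes values in formal sums
of homogeneous classes whose degrees are bounded below.  It satisfies the
Cartan formula $Q(ab) = Q(a) Q(b)$, and for homogeneous $a$ the
instability condition
\begin{equation}\label{e:unstable}
Q(a) = a^p + (\text{terms of degree greater than $p|a|$}) \,.
\end{equation}
(Here $a^p = 0$ if $p$ and $|a|$ are odd.)  For a finite complex $B$, the
operation $Q$ on $H_*(F(B_+, S)) = H^{-*}(B)$ is the total Steenrod power,
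or the total square if $p=2$.  The Bockstein $\beta$ is a natural graded
derivation.

Each $F(Z_+, R)^{\T}$ is a commutative $S$-algebra under the pointwise
product, so $Q$ and $\beta$ act naturally on $h_*(Z)$.  The unit $S \to
R$ induces a ring homomorphism $H^{-*}(Z/\T) \to h_*(Z)$, which takes the
total Steenrod operation to $Q$.  We use it to regard ordinary cohomology
classes as elements of $h_*(Z)$.

Now fix $n, r \ge 1$, and write
$$
W = S(\C^n) \,, \qquad Y = S(\C^r) \,, \qquad
\pi \colon W \times Y \to W \,,
$$
where $\pi$ is the projection.  Let $y \in H^2(W/\T)$ be the Euler class
of the line bundle $W \times_{\T} \C$.  Since $y^n = 0$, the element
$$
w = (1 + y^{p-1})^r
$$
has an inverse, which is a polynomial in $y$ with constant term $1$.

\begin{prop}\label{p:gysin}
There is an $h_*(W)$-linear homomorphism
$$
\pi_! \colon h_*(W \times Y) \to h_{*+2r-1}(W)
$$
with the following properties.
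\begin{enumerate}
\item[(a)]
The kernel of $\pi_!$ is the image of $\pi^*$.
\item[(b)]
$\pi_!(Q(z)) = w \cdot Q(\pi_!(z))$ and $\pi_!(\beta z) = \beta \pi_!(z)$.
\item[(c)]
The restriction of $\pi_!(z)$ to $h_*(S(\C)) = H_*(R)$ is, up to sign,
the value of $z$ on the fundamental class of the fiber $\{1\} \times Y$.
\end{enumerate}
\end{prop}

\begin{proof}
For a based finite $\T$-CW complex $Z$, let $k_*(Z)$ be the kernel of the
restriction $h_*(W \times Z) \to h_*(W \times \{*\})$.  This is a reduced
cohomology theory, on which $Q$ and $\beta$ act naturally.  Its
suspension isomorphism is $z \mapsto z \times s$, where $s$ generates
$H^1(S^1)$.  We apply $k_*$ to the cofiber sequence
$$
Y_+ \longrightarrow S^0 \longrightarrow S^{\C^r}
\overset{c}\longrightarrow Y_+ \wedge S^1 \,.
$$
The first map induces $\pi^*$.  Let $U \in k_{-2r}(S^{\C^r})$ be the Thom
class of the bundle $W \times_{\T} \C^r$.  Multiplication by $U$ is an
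isomorphism $h_*(W) \cong k_{*-2r}(S^{\C^r})$, as usual: over a single
orbit it is a suspension isomorphism, and $W$ is built from finitely many
free cells.  We can therefore define $\pi_!$ by
\begin{equation}\label{e:def}
\pi_!(z) \cdot U = c^*(z \times s) \,.
\end{equation}
It is $h_*(W)$-linear, and (a) follows from the long exact sequence.

We have $Q(s) = s$.  The total Steenrod operation multiplies the Thom
class of a complex line bundle with Euler class $y$ by $1 + y^{p-1}$, so
$Q(U) = wU$.  Applying $Q$ to \eqref{e:def} thus gives
$$
Q(\pi_!(z)) \cdot w U = c^*(Q(z) \times s) = \pi_!(Q(z)) \cdot U \,.
$$
This is the first formula in~(b).  The second follows in the same way,
since $s$ and $U$ are integral classes and so are annihilated by $\beta$.

Over the orbit $S(\C) \subset W$, equation \eqref{e:def} becomes an
equation in non-equivariant $(H \wedge R)$-cohomology.  The map $c$ has
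degree $\pm 1$ on the top cell, so evaluating on the fundamental class of
$S^{2r}$ gives~(c).
\end{proof}

\section{Infinite cycles}

Let $x$ and $\delta x$ be as in Theorem~\ref{t:main}, and choose $x' \in
h_t(Y)$ as in Lemma~\ref{l:diff}.  We write $b_d$ for the part of degree
$d$ of a formal sum $b$, and set
$$
N = pt + (p-1)(2r-1) \,.
$$

\begin{prop}\label{p:main}
For any $p$ and $t$, the classes
$$
Q(x)_d \ \ (d < N) \,, \qquad
\beta (Q(x)_d) \ \ (d \le N) \,, \qquad
Q(x)_N - x\,(\delta x)^{p-1}
$$
are infinite cycles.
\end{prop}

\begin{proof}
We show that they extend over $W = S(\C^n)$, for arbitrary $n$.  Let
$$
\rho \colon h_*(W \times Y) \to H_*(R)
$$
be restriction along the diagonal inclusion of $S(\C)$.  It is a ring
homomorphism that commutes with $Q$ and $\beta$ and takes $y$ to $0$.  By
Proposition~\ref{p:gysin}(a), every class in $\rho(\ker \pi_!)$ extends
over $W$.

Let $z \in h_t(W \times Y)$ be the pullback of $x'$, and put
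$$
a = \pi_!(z) \,, \qquad q = w^{-1} Q(z) \,.
$$
Then $\rho(z) = x$ and $\rho(q) = Q(x)$, and $\rho(\pi^* a) = \pm \delta
x$ by Proposition~\ref{p:gysin}(c).  By Proposition~\ref{p:gysin}(b),
\begin{equation}\label{e:key}
\pi_!(q) = Q(a) \,.
\end{equation}
Since $\pi_!$ raises degrees by $2r-1$ and $p|a| = N + 2r-1$, the
instability condition \eqref{e:unstable} gives
$$
\pi_!(q_d) = 0 \quad \text{for $d < N$} \,, \qquad
\pi_!(q_N) = a^p = \pi_!(a^{p-1} z) \,.
$$
Moreover $\pi_!$ commutes with $\beta$, and $\beta(a^p) = 0$.  So the
kernel of $\pi_!$ contains $q_d$ for $d < N$, $\beta q_d$ for $d \le N$,
and $q_N - a^{p-1} z$.  Their images under $\rho$ are the listed classes,
because $(\pm 1)^{p-1} = 1$ in $\F_p$.
\end{proof}

The degree of $Q^i(x)$ is at most $N$ when $i \le t+2r-1$ for $p=2$, and
when $2i \le t+2r-1$ for $p$ odd.  It equals $N$ exactly in the case of
equality.  Hence Proposition~\ref{p:main} proves parts (a) and (c) of
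Theorem~\ref{t:main}, and all of part~(b) except for its last class.

For that class we use the cyclic extended power $DM = (M^{\wedge
p})_{hC_p}$ of a spectrum $M$, and the classical description of its
homology; see \cite[\S\S1--3]{Ma70} and \cite[I.2, III.1]{BMMS86}.  Given
a homogeneous basis for $H_*(M)$, a basis for $H_*(DM)$ consists of the
classes $e_j \otimes u^{\otimes p}$ of degree $j + p|u|$, for $j \ge 0$
and $u$ a basis element, together with one class $e_0 \otimes u_1 \otimes
\dots \otimes u_p$ for each free $C_p$-orbit of $p$-tuples of basis
elements.  The multiplication $DR \to R$ takes $e_0 \otimes x_1 \otimes
\dots \otimes x_p$ to the product $x_1 \cdots x_p$.  It takes $e_j
\otimes x^{\otimes p}$ to a multiple of the class $\beta^\epsilon Q^i(x)$
of that degree, $\epsilon \in \{0,1\}$, or to zero if there is no such
class.

\begin{prop}\label{p:lens}
If $p$ is odd and $t = 2m$, then $x^{p-1} \delta x$ is an infinite cycle.
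\end{prop}

\begin{proof}
Let $M = Y_+ \wedge S^t$.  The classes of a point and of $Y$ give a basis
$u$, $v$ for $H_*(M)$, in degrees $t$ and $t+2r-1$.  The class $x'$
defines an equivariant $H$-module map $H \wedge M \to H \wedge R$, with
$u \mapsto x$ and $v \mapsto \pm \delta x$.  As in \cite[\S5]{BR05}, we
take its extended power over $H$ and multiply, to obtain an equivariant
map
$$
g \colon H \wedge DM \to H \wedge DR \to H \wedge R \,.
$$
In degree $d = pt + 2r-1$, the homology of $DM$ has the basis
$$
\alpha = e_0 \otimes u^{\otimes (p-1)} \otimes v \,, \qquad
\alpha' = e_{2r-1} \otimes u^{\otimes p} \,.
$$
Here $g_*(\alpha) = \pm x^{p-1} \delta x$.  The class $g_*(\alpha')$ is
zero unless $r = k(p-1)$ for an integer $k$, and then it is a multiple of
$\beta Q^{m+k}(x)$.  As $k < r$, it is an infinite cycle by
Proposition~\ref{p:main}.  By naturality, it therefore suffices to find
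an infinite cycle of the form $\alpha + \kappa \alpha'$, with $\kappa \in
\F_p$, in the spectral sequence for $DM$.

Let $C_p$ act on $Y$ through $\zeta = e^{2\pi i/p}$.  The map
$$
\Delta \colon Y \to Y^p \,, \qquad
\Delta(\xi) = (\xi, \zeta \xi, \dots, \zeta^{p-1} \xi)
$$
is $(\T \times C_p)$-equivariant, so it induces a $\T$-equivariant map
$$
\bar\Delta \colon L = (Y_+ \wedge (S^t)^{\wedge p})_{hC_p}
\longrightarrow DM \,.
$$
The source is the Thom spectrum of a virtual bundle of dimension $pt$
over the lens space $Y/C_p$, orientable since $p$ is odd.  The
fundamental class of the lens space gives a class $\lambda \in H_d(L)$,
and $L$ has no homology above degree~$d$.  Differentials raise the
vertical degree, so $\lambda$ is an infinite cycle, and hence so is
$\bar\Delta_*(\lambda)$.

To find the coefficient of $\alpha$ in $\bar\Delta_*(\lambda)$, apply the
transfer $\tr \colon H_d(DM) \to H_d(M^{\wedge p})$.  We have
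$$
\tr(\alpha) = \sum_{j=0}^{p-1}
u^{\otimes j} \otimes v \otimes u^{\otimes (p-1-j)} \ne 0 \,,
$$
while $\tr(\alpha') = 0$, because $\alpha'$ comes from $DS^t$ and
$H_d(S^{pt}) = 0$.  The transfer of $\lambda$ is the fundamental class of
$Y_+ \wedge S^{pt}$.  Each coordinate of $\Delta$ has degree one, so
$\Delta$ takes this class to the displayed sum.  By naturality of the
transfer, $\bar\Delta_*(\lambda) = \alpha + \kappa \alpha'$ for some
$\kappa$.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\section{Comments}

First, the proof says how the obvious extension $Q^i(x')$ of $Q^i(x)$
must be corrected.  The class $y$ on $(W \times Y)/\T$ is also pulled
back from $Y/\T$, where $y^r = 0$.  So for $p$ odd the components of $q$
are the pullbacks of the finite sums
$$
\sum_{k \ge 0} \binom{-r}{k} \, y^{k(p-1)} \, Q^{i+k}(x')
\ \in \ h_*(S(\C^r)) \,.
$$
For $p=2$, replace $Q^{i+k}$ by $Q^{i+2k}$.  These classes do not depend
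on $n$.

Second, restricting \eqref{e:key} to $S(\C) \subset W$ recovers, up to
sign, the formula $d^{2r}(Q^i(x)) = y^r \cdot Q^i(\delta x)$ of
\cite[\S4]{BR05}.  Instability applied to $\delta x$ shows only that the
first few classes $Q^i(x)$ reach the $E^{2r+2}$-term.  But $\delta x$ is
the restriction of the full obstruction $\pm a$, which has the same
degree and also lies in the homology of a commutative $S$-algebra.  The
same operations therefore vanish on $a$, which explains why these classes
survive forever.

\end{document}
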